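\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Short Proofs for Regular Pattern Packings]{Random Intervals, Lattice Paths and Positivity: Short Proofs for Regular Pattern Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blitvi\'c, Kammoun and Steingr\'imsson proved that regular packings of a consecutive pattern are counted by Stieltjes moment sequences when the overlap is one and the end letters differ by one or two, and when the packing poset is a two-level shifted grid. For rooted trees they proved the same after a bounded shift of the index. We give short, self-contained proofs of these results in full. At overlap one, a single random interval handles both differences. It yields the same laws as before, by a direct moment calculation that needs no differential equation or Fourier transform. The grids reduce to nonintersecting lattice paths, and the rooted trees to iterating a monotone map.
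\end{abstract}
\maketitle

\section{Introduction}

Many counting sequences in the theory of permutation patterns appear to be the moments of measures on the positive half-line~\cite{BEGM}. This property is easy to test and often hard to explain, since even an exact formula for the counts need not reveal a measure. One would like a random variable whose powers visibly expand into the objects being counted, or else a family of objects counted by the Hankel minors.

We look for such explanations for the \emph{regular pattern packings} of Blitvi\'c, Kammoun and Steingr\'imsson~\cite{BKS0,BKS1,BKS2}. These are permutations covered by $j$ occurrences of a consecutive pattern $\pi\in S_K$, each sharing $m$ positions with the next. Their number $N_\pi^m(j)$ is a refined cluster number in the sense of~\cite{DE}, and counts the linear extensions of a poset~\cite{EN}. The question is whether
\[
N_\pi^m(r+1)=\int_0^\infty x^r\,\mu(dx),\qquad r\ge0,
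\]
for some positive measure $\mu$, that is, whether the counts form a \emph{Stieltjes moment sequence}.

The main results of~\cite{BKS2} answer this question for the families in Table~\ref{tab:results}. We reprove all of them, with their explicit laws and bounds, and use no result of~\cite{BKS0,BKS1,BKS2} in doing so.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Family & Conclusion & In \cite{BKS2} & Here\\
\midrule
$m=1$, $|\pi_K-\pi_1|\le2$ & Stieltjes, with a product law & Thms.~4.2, 8.4 & Thm.~\ref{thm:one}\\
Rooted trees, $m\le K/2$ & Stieltjes after a bounded shift & Thm.~6.2 & Thm.~\ref{thm:tree}\\
Two-level shifted grids & Totally nonnegative Hankel matrix & Thm.~7.1 & Thm.~\ref{thm:grid}\\
\bottomrule
\end{tabular}
\caption{The results proved in this paper.}\label{tab:results}
\end{table}

The largest simplification is at overlap one. In~\cite{BKS2}, difference one is treated by computing a density and proving it monotone. Difference two requires a second-order differential equation, an approximation by step functions, and the joining of two solutions into a Fourier transform of a positive measure. We observe that the counting integrand is a product of one-variable weights times the probability that a random interval contains the points of integration (Lemma~\ref{lem:interval}). The required random variable is then an integral over part of that interval, and its moments are found by expanding a power.

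Several ingredients are borrowed. The counting integral is an instance of the density method~\cite{BW}, and appears, up to its end factors, in work of Lee and Sah~\cite[Section~3]{LS}. Their asymptotic estimates also sort interlacing points by their position relative to the mode of the weight~\cite[Section~4]{LS}. The random signs of Lemma~\ref{lem:signs} are Kac's telegraph process~\cite{Kac} after a change of time. From~\cite{BKS2} we retain the separation into a bounded variable and gamma and beta factors, the cut at the mode, and the idea of a particle with random reversals. Our counts for trees and grids adapt the interleaving arguments of that paper, and the bound for trees rests, as it does there, on indices that fall by two. Proving Hankel positivity by nonintersecting paths is an established method; see P\'etr\'eolle, Sokal and Zhu~\cite[Section~9]{PSZ} and, for general periodic networks, Ma\~nas~\cite{Manas}.

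Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:one}, \ref{sec:tree} and~\ref{sec:grid} treat overlap one, rooted trees and grids, and can be read independently. Section~\ref{sec:scope} describes the limits of the arguments.

\section{Preliminaries: packings and moments}\label{sec:prelim}

Fix $\pi\in S_K$ and $1\le m\le K/2$ such that the first $m$ letters of $\pi$ (its \emph{prefix}) have the same relative order as the last $m$ (its \emph{suffix}). Put $d=K-m$ and $n_j=m+jd$. A \emph{packing of $j$ occurrences} is a permutation $\sigma\in S_{n_j}$ in which each block $\sigma_{id+1}\cdots\sigma_{id+K}$, $0\le i<j$, has the relative order of $\pi$. We write $N(j)=N_\pi^m(j)$ for the number of packings, so $N(1)=1$. Reversing or complementing $\pi$ leaves $N(j)$ unchanged.

Let $\ell_1<\cdots<\ell_m$ be the letters of the prefix and $\rho_1<\cdots<\rho_m$ those of the suffix. These two sets are disjoint. The \emph{packing poset} consists of $j$ copies of the chain $1<\cdots<K$, with the letter $\rho_i$ of each copy identified with the letter $\ell_i$ of the next. Listing the positions of a packing by increasing value identifies packings with linear extensions of this poset.

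Write $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$. A gamma variable $G_\alpha$ of shape $\alpha$ and rate one has $j$th moment $(\alpha)_j$, and a $\operatorname{Beta}(\alpha,\beta)$ variable has $j$th moment $(\alpha)_j/(\alpha+\beta)_j$. The factors in any product of random variables below are independent, except for values of a single process. We also use the identity
\begin{equation}\label{eq:power}
\frac1{n!}\Bigl(\int_I f(t)\,dt\Bigr)^n
=\int_{\substack{u_1<\cdots<u_n\\ u_1,\ldots,u_n\in I}}f(u_1)\cdots f(u_n)\,d\mathbf u .
\end{equation}
All our integrands are bounded and jointly measurable, so expectations and integrals commute.

\section{A moment representation when $|\pi_K-\pi_1|\le2$}\label{sec:one}

Let $m=1$. After a reversal we may suppose that $g=\pi_K-\pi_1$ is $1$ or $2$. Set
\[
a=\pi_1-1,\qquad b=K-\pi_K,\qquad
\varphi(t)=t^a,\qquad \psi(t)=(1-t)^b,\qquad w=\varphi\psi,
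\]
so that $d=a+b+g$. In this section we also put $N(0)=1$.

\subsection{The counting integral and a random interval}

Give the $dj+1$ positions independent uniform labels in $(0,1)$. They are ordered as in a packing with probability $N(j)/(dj+1)!$. Condition on the labels $t_0<\cdots<t_j$ of the positions $1,1+d,\ldots,1+jd$. The other positions of the $i$th occurrence form a chain of $a$ labels below $t_{i-1}$, a chain of $b$ labels above $t_i$ and, if $g=2$, one label between $t_{i-1}$ and $t_i$. Hence
\begin{equation}\label{eq:count}
N(j)=\frac{(dj+1)!}{(a!\,b!)^j}\,J_j,\qquad
J_j=\int_{0<t_0<\cdots<t_j<1}\ \prod_{i=1}^j\varphi(t_{i-1})\,(t_i-t_{i-1})^{g-1}\,\psi(t_i)\,d\mathbf t .
\end{equation}

Let $U,U'$ be independent and uniform on $(0,1)$. For $0<x<1$ define
\[
I_x=\{t\in(0,1):\ U\psi(t)<\psi(x)\ \text{ and }\ U'\varphi(t)<\varphi(x)\}.
\]
Since $\varphi$ and $\psi$ are monotone, $I_x$ is an interval containing $x$.

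\begin{lemma}\label{lem:interval}
For $0<t_0<\cdots<t_j<1$ and every $0\le k\le j$,
\[
\Prob(t_0,\ldots,t_j\in I_{t_k})\prod_{i\ne k}w(t_i)=\prod_{i=1}^j\varphi(t_{i-1})\psi(t_i).
\]
\end{lemma}

\begin{proof}
As $\varphi$ is nondecreasing and $\psi$ is nonincreasing, the event occurs exactly when $U<\psi(t_k)/\psi(t_0)$ and $U'<\varphi(t_k)/\varphi(t_j)$. Both ratios are at most one, so the probability is $w(t_k)/(\psi(t_0)\varphi(t_j))$. The left side is therefore $w(t_0)\cdots w(t_j)/(\psi(t_0)\varphi(t_j))$, which equals the right side.
\end{proof}

\subsection{A bounded random variable}

For $g=2$ we need a process whose correlations retain only the smaller member of each pair of arguments. Let $\Pi$ be a Poisson process of rate one on $[0,\infty)$, let $\varepsilon$ be an independent fair sign, and put
\[
\eta(q)=\varepsilon\,\sqrt q\;(-1)^{\Pi(-\frac14\log q)},\qquad 0<q\le1.
\]

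\begin{lemma}\label{lem:signs}
For $0<q_1\le\cdots\le q_n\le1$, the mean of $\eta(q_1)\cdots\eta(q_n)$ is zero if $n$ is odd, and is $q_1q_3\cdots q_{n-1}$ if $n$ is even.
\end{lemma}

\begin{proof}
The sign $\varepsilon$ settles the odd case. For even $n$, the products $\eta(q_{2i-1})\eta(q_{2i})$ depend on increments of $\Pi$ over disjoint intervals, so they are independent. A Poisson variable $P$ of mean $\lambda$ has $\E(-1)^P=e^{-2\lambda}$. Thus $\E\,\eta(q)\eta(q')=\sqrt{qq'}\sqrt{q/q'}=q$ for $q\le q'$.
\end{proof}

Choose $p\in[0,1]$ such that $w$ is nondecreasing to the left of $p$ and nonincreasing to its right. Take $X$ uniform on $(0,1)$ and two copies $\eta_-,\eta_+$ of $\eta$, with $X,U,U',\eta_-,\eta_+$ independent. Put
\[
I^-=I_X\cap(0,\min(X,p)),\qquad I^+=I_X\cap(\max(X,p),1),
\]
and define
\begin{equation}\label{eq:W}
W=\begin{cases}
\displaystyle\int_{I_X\cap(X,1)}w(t)\,dt,& g=1,\\[14pt]
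\displaystyle\int_{I^-}\eta_-(w(t))\,dt+\int_{I^+}\eta_+(w(t))\,dt,& g=2.
\end{cases}
\end{equation}
Then $|W|\le\int_0^1w(t)^{1/g}\,dt$. Moreover, $W$ is nonnegative if $g=1$ and symmetric if $g=2$.

\begin{proposition}\label{prop:W}
For every $j\ge0$, we have $\E W^{gj}=(gj)!\,J_j$.
\end{proposition}

\begin{proof}
\emph{(1) Difference one.} Apply~\eqref{eq:power} and write $t_0$ for the value of $X$. Then
\[
\frac{\E W^j}{j!}=\int_{0<t_0<\cdots<t_j<1}\Prob(t_0,\ldots,t_j\in I_{t_0})\prod_{i=1}^jw(t_i)\,d\mathbf t=J_j,
\]
by Lemma~\ref{lem:interval} with $k=0$.

\medskip\noindent
\emph{(2) Difference two.} Let $W_-,W_+$ be the two integrals in~\eqref{eq:W}, and let $\E'$ denote expectation given $X,U,U'$. Under $\E'$ they are independent and have zero odd moments, so
\begin{equation}\label{eq:binomial}
\frac{\E'W^{2j}}{(2j)!}=\sum_{k=0}^j\frac{\E'W_-^{2k}}{(2k)!}\cdot\frac{\E'W_+^{2j-2k}}{(2j-2k)!}.
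\end{equation}
Expand the $k$th term by~\eqref{eq:power}, naming the variables
\[
t_0<s_1<\cdots<t_{k-1}<s_k\ \text{ in }I^-,\qquad
s_{k+1}<t_{k+1}<\cdots<s_j<t_j\ \text{ in }I^+.
\]
Since $w$ is nondecreasing on $I^-$ and nonincreasing on $I^+$, Lemma~\ref{lem:signs} shows that the mean of the integrand is $\prod_{i\ne k}w(t_i)$. Write $t_k$ for the value of $X$. Up to a null set, the conditions on the variables are equivalent to the following:
\begin{itemize}
\item[(i)] $0<t_0<s_1<t_1<\cdots<s_j<t_j<1$;
\item[(ii)] exactly $k$ of the points $s_i$ lie below $p$;
\item[(iii)] $t_0,\ldots,t_j\in I_{t_k}$.
\end{itemize}
Average over $U,U'$ and $X$. By Lemma~\ref{lem:interval}, the $k$th term of~\eqref{eq:binomial} becomes the integral of $\prod_{i=1}^j\varphi(t_{i-1})\psi(t_i)$ over the region given by (i) and (ii). This integrand does not depend on $k$, so summing over $k$ removes (ii). Integrating out each $s_i$ now produces the factor $t_i-t_{i-1}$, and the result is $J_j$.
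\end{proof}

\subsection{The representing measure}

Suppose that $d\ge2g$, as is always the case when $a,b\ge1$. Let $B\sim\operatorname{Beta}(2/d,\,1/2-2/d)$ if $g=2$ and $d>4$, and let $B=1$ otherwise. Independently of $W$, set
\[
Y=\frac{d^d}{g^g\,a!\,b!}\;B\prod_{\substack{g<t\le d+1\\ t\ne d}}G_{t/d}.
\]

\begin{theorem}\label{thm:one}
If $|\pi_K-\pi_1|\in\{1,2\}$, then $(N_\pi^1(r+1))_{r\ge0}$ is the moment sequence of a probability measure on $[0,\infty)$. When $d\ge2g$,
\begin{equation}\label{eq:law}
N_\pi^1(j)=\E(YW^g)^j\qquad(j\ge0).
\end{equation}
\end{theorem}

\begin{proof}
Let $d\ge2g$. Grouping factors by residue class gives
\[
(dj+1)!=d^{dj}\prod_{t=2}^{d+1}(t/d)_j,\qquad j!=(1)_j,\qquad (2j)!=4^j(1/2)_j(1)_j .
\]
In the quotient $(dj+1)!/(gj)!$, the factor with $t=d$ cancels $(1)_j$. If $g=2$, the factor with $t=2$ gives $(2/d)_j/(1/2)_j=\E B^j$. Therefore
\[
\E Y^j=\frac{(dj+1)!}{(gj)!\,(a!\,b!)^j},
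\]
and~\eqref{eq:law} follows from~\eqref{eq:count} and Proposition~\ref{prop:W}.

If $d<2g$, then $a+b<g$. Either $\pi$ is $12$ or $123$ and $N(j)=1$, or $g=2$ and $a+b=1$. In the latter case we may take $a=1$, by symmetry. Integrating $t_0,t_1,\ldots,t_j$ in turn in~\eqref{eq:count} gives
\[
J_j=\frac1{3j+1}\prod_{i=0}^{j-1}\frac1{(3i+2)(3i+3)},\qquad
N(j)=\prod_{i=0}^{j-1}(3i+1)=\E(3G_{1/3})^j .
\]

In every case $(N(j))_{j\ge0}$ is the moment sequence of a law $\mu$ on $[0,\infty)$. The measure $x\,\mu(dx)$ has mass $N(1)=1$ and moments $N(r+1)$.
\end{proof}

\begin{remark}
The product laws of~\cite{BKS2} follow at once. Let $Z$ have the law of $W$ reweighted by $W^g/\E W^g$. Obtain $Y^*$ from $Y$ by adding one to every gamma shape and to the first beta parameter. Since $(\alpha)_{r+1}=\alpha\,(\alpha+1)_r$, dividing~\eqref{eq:law} at $j=r+1$ by its value at $j=1$ gives
\[
N_\pi^1(r+1)=\E(Y^*Z^g)^r,\qquad \E Z^{gr}=\frac{(gr+g)!\,J_{r+1}}{g!\,J_1}.
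\]
For $g=1$, we have $0\le Z\le a!\,b!/(a+b+1)!$. For $g=2$, the variable $Z$ is symmetric and $|Z|\le\int_0^1t^{a/2}(1-t)^{b/2}\,dt$. These are the factors, moments and support bounds obtained in \cite[Theorems~4.2 and~8.4]{BKS2}.
\end{remark}

\section{Rooted trees and a monotone map}\label{sec:tree}

Now let $1\le m\le K/2$, and suppose that the packing poset for two occurrences has a unique minimum and that its Hasse graph is a tree. Complementation gives the case of a unique maximum. After a reversal we may assume $\ell_m<\rho_m$. Put $b=K-\rho_m$ and $\ell_0=\rho_0=0$, and for $0\le i\le m$ define
\[
F(i)=\#\{1\le h\le m:\rho_h<\ell_i\},\qquad u(i)=\ell_i-i,\qquad
\nu_j(i)=\ell_i+\sum_{s=1}^{j-1}u(F^s(i)).
\]
The map $F$ is nondecreasing, with $F(0)=0$ and $F(m)<m$.

We use the tree hypothesis only through the following implication, for $0\le i<m$:
\begin{equation}\label{eq:gap}
\rho_{i+1}>\rho_i+1\quad\Longrightarrow\quad
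\ell_{i+1}=\ell_i+1,\quad F(i+1)=F(i),\quad u(i+1)=u(i).
\end{equation}
To see this, note that the elements below any vertex of such a tree form a chain. A letter strictly between $\rho_i$ and $\rho_{i+1}$ in the first copy and one strictly between $\ell_i$ and $\ell_{i+1}$ in the second would be incomparable, and would both lie below a shared vertex. This proves the first equality. The other two follow because the prefix and suffix are disjoint.

\begin{lemma}\label{lem:tree}
In every packing of $j\ge1$ occurrences, the entry in the role of $\ell_i$ in the first occurrence equals $\nu_j(i)$. Moreover, with $c_j=n_j-\nu_j(m)$,
\[
N(j+1)=\binom{c_j+b}{b}N(j).
\]
\end{lemma}

\begin{proof}
The first assertion is clear for $j=1$; assume it for $j$. A packing of $j+1$ occurrences arises uniquely from a packing $\tau$ of $j$ occurrences by inserting the letters of a new first occurrence into the order of $\tau$. The new letter $\rho_i$ is the entry $\nu_j(i)$ of $\tau$.

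If there are letters between $\rho_i$ and $\rho_{i+1}$, then $\nu_j(i+1)=\nu_j(i)+1$ by~\eqref{eq:gap}, so they can be inserted in only one way. This includes $i=0$, where they go below all of $\tau$. The $b$ letters above $\rho_m$ can be shuffled freely with the $c_j$ entries of $\tau$ above $\nu_j(m)$. This proves the recurrence.

Finally, the new letter $\ell_i$ lies between $\rho_h$ and $\rho_{h+1}$, where $h=F(i)<m$. Below it are $\ell_i-1$ letters of the new occurrence and $\nu_j(h)$ entries of $\tau$, with $h$ counted twice. Its value is thus $\ell_i+\nu_j(h)-h=\nu_{j+1}(i)$.
\end{proof}

\begin{theorem}\label{thm:tree}
The sequence $(u(F^s(m)))_{s\ge1}$ is constant from a first index $Q$ onwards, and $Q\le\max(1,\lfloor m/2\rfloor)$. Put $\delta=d-u(F^Q(m))$. For every $q\ge Q$, the sequence $(N(q+r))_{r\ge0}$ is Stieltjes, with
\[
N(q+r)=N(q)\,\E\Bigl(\frac{\delta^b}{b!}\prod_{t=1}^bG_{(c_q+t)/\delta}\Bigr)^r .
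\]
\end{theorem}

\begin{proof}
The indices $i_s=F^s(m)$, $s\ge0$, are nonincreasing. Take the first $s$ with $i_s-i_{s+1}\le1$. Then $0\le i_s\le m-2s$, so $s\le m/2$. If $i_{s+1}=i_s$, the orbit has reached a fixed point. Otherwise $i_s=h+1$ and $F(h+1)=h$ for some $h$, which means $\rho_h<\ell_{h+1}<\rho_{h+1}$. By~\eqref{eq:gap}, $F(h)=h$ and $u(h)=u(h+1)$. In both cases $u(i_t)$ is constant for $t\ge s$, proving the bound on $Q$.

It follows that $c_{j+1}-c_j=d-u(i_j)=\delta$ for $j\ge Q$. Also $\delta>0$, since $u(i)\le\ell_m-m<d$ for all $i$. By Lemma~\ref{lem:tree},
\[
\frac{N(q+r)}{N(q)}=\prod_{s=0}^{r-1}\binom{c_q+s\delta+b}{b}
=\Bigl(\frac{\delta^b}{b!}\Bigr)^r\prod_{t=1}^b\Bigl(\frac{c_q+t}{\delta}\Bigr)_r .\qedhere
\]
\end{proof}

\section{Two-level grids and nonintersecting paths}\label{sec:grid}

The two-level shifted grids are the packing posets with $m=2$ and
\[
1=\ell_1<\rho_1<\ell_2<\rho_2=K.
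\]
Let $h,v,k\ge0$ count the letters in the three successive gaps. In a packing of $r+1$ occurrences, occurrence $i$, for $0\le i\le r$, is a chain
\[
x_i<x_{i+1}<y_i<y_{i+1}
\]
with $h$, $v$ and $k$ further vertices in these gaps. We call the chain from $x_0$ to $x_{r+1}$ the \emph{lower row}, the chain from $y_0$ to $y_{r+1}$ the \emph{upper row}, and the $v$ vertices of occurrence $i$ between $x_{i+1}$ and $y_i$ \emph{rung $i$}.

\subsection{From linear extensions to lattice paths}

Put $e=h+v+1$, $f=k+1$ and $P_i=(ie,if)$ for $i\in\mathbb Z$. Consider paths in $\mathbb Z^2$ with unit east and north steps. A north step from $(x,if)$ has weight $\binom{x-ie+v}{v}$ if $x\ge ie$, and weight zero if $x<ie$. All other steps have weight one. The weight of a path is the product of the weights of its steps, and is invariant under translation by $(e,f)$.

\begin{lemma}\label{lem:paths}
The total weight of the paths from $P_0$ to $P_r$ is $N(r+1)$.
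\end{lemma}

\begin{proof}
Read a linear extension from the bottom up. Starting at $(-e-1,0)$, step north for each vertex of the upper row and east for every other vertex. There are $(r+1)e+1$ east steps, so the path ends at abscissa $re$. The vertex $y_i$ is the north step from height $if$.

Given the path, we recover the extension by assigning east steps to rungs $0,1,\ldots,r$ in turn, and the remaining ones to the lower row. Suppose the step $y_i$ has abscissa $x$. It is preceded by $x+e+1$ east steps, of which earlier rungs have taken $iv$. The first $(i+1)(h+1)+1$ untaken east steps must be reserved for the lower row up to $x_{i+1}$, since all other unassigned vertices lie above $x_{i+1}$. Rung $i$ takes any $v$ of the
\[
x+e+1-iv-(i+1)(h+1)-1=x-ie+v
\]
other steps preceding $y_i$. This can be done in $\binom{x-ie+v}{v}$ ways if $x\ge ie$, and is impossible otherwise. A step reserved at one stage stays reserved at all later stages, so every sequence of choices does give a linear extension.

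The condition for $i=0$ forces the path to run east to $P_0$. The condition for $i=r$ forces the step $y_r$ to start at $P_r$, with exactly one choice for its rung, and only north steps follow. Deleting these two forced portions proves the lemma.
\end{proof}

\subsection{Hankel positivity}

We use two classical facts. The first is the Lindstr\"om--Gessel--Viennot lemma~\cite{GV,Lin}. Take $n$ sources and $n$ sinks in a weighted acyclic directed graph with finitely many paths between any two vertices. If every vertex-disjoint family of $n$ paths from the sources to the sinks joins the $i$th source to the $i$th sink for all $i$, then the determinant of the matrix of total path weights is the total weight of these families. The second is Stieltjes' criterion~\cite{ST}: a real sequence $(A_r)$ is Stieltjes if and only if $(A_{p+q})_{p,q\ge0}$ and $(A_{p+q+1})_{p,q\ge0}$ are positive semidefinite.

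\begin{theorem}\label{thm:grid}
For all $h,v,k\ge0$, every minor of $(N(p+q+1))_{p,q\ge0}$ is nonnegative. Consequently $(N(r+1))_{r\ge0}$ is the moment sequence of a probability measure on $[0,\infty)$.
\end{theorem}

\begin{proof}
Delete the steps of weight zero. By Lemma~\ref{lem:paths} and translation invariance, $N(p+q+1)$ is the total weight of paths from $P_{-p}$ to $P_q$.

Let $0\le p<p'$ and $0\le q<q'$. We claim that a path $\alpha$ from $P_{-p'}$ to $P_q$ meets every path $\beta$ from $P_{-p}$ to $P_{q'}$. Neither path passes strictly northwest of $P_i$ for $-p\le i\le q$, as it would have left height $if$ by a deleted step. Hence $\beta$ is weakly left of $\alpha$ on the line $x+y=\text{const}$ through $P_{-p}$, and weakly right of $\alpha$ on the parallel line through $P_q$. From one such line to the next, the difference of their abscissae changes by at most one. It therefore vanishes somewhere, proving the claim.

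For $p_1<\cdots<p_n$ and $q_1<\cdots<q_n$, a disjoint family from the points $P_{-p_i}$ to the points $P_{q_i}$ must thus join them in order. The corresponding minor is a sum of positive weights, possibly empty. In particular, both matrices in Stieltjes' criterion have nonnegative principal minors and are positive semidefinite. The resulting measure has mass $N(1)=1$.
\end{proof}

\section{Scope of the arguments}\label{sec:scope}

Proposition~\ref{prop:W} uses only that $\varphi$ is nondecreasing, $\psi$ is nonincreasing, and their product is unimodal and takes values in $(0,1]$ on $(0,1)$. The restriction $g\le2$ comes from Lemma~\ref{lem:signs}, which groups variables in pairs. Likewise, Theorem~\ref{thm:grid} relies on two rows giving paths in a plane. We therefore do not settle the conjectures of~\cite{BKS2} for arbitrary overlap-one patterns or for grids with more levels. Nor do we revisit the supplementary results of that paper, such as the sharpness of the shift for short branches and the explicit formulas for $135246$ and $14325$.

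\begin{thebibliography}{99}

\bibitem{BW} C. Banderier and M. Wallner, \emph{Young tableaux with periodic walls: counting with the density method}, S\'em. Lothar. Combin. \textbf{85B} (2021), Article 47.

\bibitem{BKS0} N. Blitvi\'c, M. S. Kammoun and E. Steingr\'imsson, \emph{A new perspective on positivity in (consecutive) permutation patterns}, S\'em. Lothar. Combin. \textbf{89B} (2023), Article 61.

\bibitem{BKS1} N. Blitvi\'c, M. S. Kammoun and E. Steingr\'imsson, \emph{Permutations, pattern covers, posets and positivity: Part I: Patterns and posets}, arXiv:2610.29846 (2026).

\bibitem{BKS2} N. Blitvi\'c, M. S. Kammoun and E. Steingr\'imsson, \emph{Permutations, pattern covers, posets and positivity, Part II: Regular pattern packings and moment sequences}, arXiv:2611.12829 (2026).

\bibitem{BEGM} A. Bostan, A. Elvey Price, A. J. Guttmann and J.-M. Maillard, \emph{Stieltjes moment sequences for pattern-avoiding permutations}, Electron. J. Combin. \textbf{27} (2020), P4.20.

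\bibitem{DE} T. Dwyer and S. Elizalde, \emph{Wilf equivalence relations for consecutive patterns}, Adv. in Appl. Math. \textbf{99} (2018), 134--157.

\bibitem{EN} S. Elizalde and M. Noy, \emph{Clusters, generating functions and asymptotics for consecutive patterns in permutations}, Adv. in Appl. Math. \textbf{49} (2012), 351--374.

\bibitem{GV} I. Gessel and G. Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{Kac} M. Kac, \emph{A stochastic model related to the telegrapher's equation}, Rocky Mountain J. Math. \textbf{4} (1974), 497--509.

\bibitem{LS} M. Lee and A. Sah, \emph{Constraining strong c-Wilf equivalence using cluster poset asymptotics}, arXiv:1807.04921 (2018).

\bibitem{Lin} B. Lindstr\"om, \emph{On the vector representations of induced matroids}, Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem{Manas} M. Ma\~nas, \emph{Positive bidiagonal factorizations: combinatorial structure, spectral theory, and matrix continued fractions}, arXiv:2609.26066 (2026).

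\bibitem{PSZ} M. P\'etr\'eolle, A. D. Sokal and B.-X. Zhu, \emph{Lattice paths and branched continued fractions: an infinite sequence of generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise Hankel-total positivity}, Mem. Amer. Math. Soc. \textbf{291} (2023), no.~1450.

\bibitem{ST} J. A. Shohat and J. D. Tamarkin, \emph{The Problem of Moments}, Mathematical Surveys, vol.~1, American Mathematical Society, 1943.

\end{thebibliography}
\end{document}
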